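\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage,colorlinks=true]{hyperref}

\newcommand{\coregG}{\mathrm{coreg}_G}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathscr{O}}

\newtheorem{theoremintr}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{$G$-coregularity of del Pezzo surfaces via Nadel vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
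We give a short proof of the theorem of Loginov, Przyjalkowski, and Trepalin
that determines the $G$-coregularity of smooth del Pezzo surfaces of degree at
least~$6$. The proof rests on one application of Nadel vanishing and uses no
classification of finite groups. A variant of the argument answers their
question on projective spaces of $G$-coregularity~$0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The ground field $\KK$ is algebraically closed and has characteristic zero.

Let a finite group $G$ act on a Fano variety $X$. The $G$-coregularity
$\coregG(X)$ records how large the dual complex of a log-canonical pair $(X,D)$
can be when $D\sim_\QQ -K_X$ is $G$-invariant. It equals $0$ if some such
complex has dimension $\dim X-1$, and it equals $\dim X$ if all of them are
empty. For the trivial group this invariant goes back to V.~Shokurov
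\cite{Sh00} and J.~Moraga \cite{Mo24}. The equivariant version is due to
K.~Loginov, V.~Przyjalkowski, and A.~Trepalin. Our aim is a simple proof of
their main result, \cite[Theorem~3]{LPT25}.

\begin{theoremintr}[see Theorem~\ref{thm-main}]
\label{thm-main-int}
Let $S$ be a smooth del Pezzo surface of degree at least $6$, and let
$G\subset\Aut(S)$ be a finite group. Then
\begin{enumerate}
\item $\coregG(S)=0$ if and only if $G$ normalizes a torus
$(\KK^*)^2\subset\Aut(S)$;
\item if $\coregG(S)>0$, then $\coregG(S)=1$ if and only if $S$ contains a
$G$-invariant curve $C$ with $-K_S-C$ effective;
\item in all remaining cases $\coregG(S)=2$.
\end{enumerate}
\end{theoremintr}

As in \cite{LPT25}, a curve may be reducible (cf.\ Example~\ref{ex-reducible}),
and effectivity is understood up to linear equivalence.

In \cite{LPT25} the theorem is read off from a computation of $\coregG(S)$ for
each type of group. That proof uses the classification of finite subgroups of
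$\mathrm{PGL}_2(\KK)$ and $\mathrm{PGL}_3(\KK)$, an analysis of the groups
acting on $\PP^1\times\PP^1$ and on conic bundles, the topology of dual
complexes of log Calabi--Yau pairs \cite{KX16}, and C.~Birkar's theorem on the
attainment of log-canonical thresholds \cite{B21}. It also produces explicit
lists of groups, which we do not discuss.

We replace all these ingredients with one observation,
Lemma~\ref{lem-key}: \emph{under the morphism given by a complete
base-point-free linear system, the zero-dimensional lc centers of $(X,D)$ map
onto a linearly independent set}. So on $\PP^2$ they are among the vertices of a
triangle, and on $\FF_1$ and $\PP^1\times\PP^1$ they lie in at most two fibers
of each ruling. Maschke's theorem then supplies the required torus or curve.

The proof of Lemma~\ref{lem-key} combines the Kawamata--Shokurov perturbation
trick with Nadel vanishing. The closest earlier argument is that of I.~Cheltsov
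and C.~Shramov \cite[\S2]{ChSh11}, who show in this way that an orbit of
zero-dimensional lc centers in $\PP^n$ has at most $n+1$ points; see also
\cite{ST10} for general bounds on the number of lc centers. What we add is the
version for morphisms, which covers the rulings, and its use for constructing a
torus. The relation between invariant curves of small degree and non-klt
invariant pairs, which underlies assertions (2) and (3), already appears in
\cite[Theorem~1.2]{MP99} for $\PP^2$ (in terms of exceptional quotient
singularities) and in \cite{ChW13} for $\PP^1\times\PP^1$ (in terms of
thresholds). The elementary steps, namely averaging, the use of the toric
boundary, and the cases of degree $6$ and $7$, are essentially those of
\cite{LPT25}.

Since no list of groups is involved, the method extends to higher dimensions.
It gives a positive answer to \cite[Question~6.3]{LPT25}.

\begin{theoremintr}[see Theorem~\ref{thm-Pn}]
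\label{thm-Pn-int}
A finite group $G\subset\Aut(\PP^n)$ satisfies $\coregG(\PP^n)=0$ if and only
if it normalizes a torus $(\KK^*)^n\subset\Aut(\PP^n)$.
\end{theoremintr}

The idea behind Theorem~\ref{thm-Pn-int}, that lc places single out a basis of
sections, is related to the valuatively independent bases of H.~Blum and Y.~Liu
\cite{BL26}. We do not use their results.

\medskip

Section~\ref{sec-prelim} recalls definitions and textbook facts.
Section~\ref{sec-centers} contains the key lemma, and Section~\ref{sec-dP}
deduces Theorem~\ref{thm-main-int} from it. The remaining sections are not
needed for that theorem: Section~\ref{sec-Pn} proves Theorem~\ref{thm-Pn-int},
and Section~\ref{sec-questions} gives an example and a question.

\section{Preliminaries}
\label{sec-prelim}

In this section $X$ is a smooth projective variety of dimension $n$. Our general
references are \cite[\S2.3]{KM98} and \cite[Chapter~9]{La04}.

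\subsection{Pairs and singularities}
\label{subsec-pairs}
Let $D$ be an effective $\QQ$-divisor on $X$. For a birational morphism
$f\colon Y\to X$ from a smooth projective variety, the \emph{log pullback} $D_Y$
is defined by $K_Y+D_Y=f^*(K_X+D)$. Let $f$ be a log resolution. The pair
$(X,D)$ is \emph{lc} (resp., \emph{klt}) if all coefficients of $D_Y$ are at
most $1$ (resp., less than $1$). We write $D_Y^{=1}$ for the sum of the
components with coefficient~$1$.

An \emph{lc place} of an lc pair is a component of $D_Y^{=1}$ for some $Y$, and
its image in $X$ is an \emph{lc center}. On a fixed log resolution $Y$, the
center of any lc place is a stratum of $D_Y^{=1}$, that is, a component of an
intersection of components of $D_Y^{=1}$. So there are finitely many lc centers.
We denote by $Z(D)\subset X$ the set of those lc centers that are points.

We use the following standard facts.
\begin{itemize}
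\item[(a)] A convex combination of divisors defining lc pairs defines an lc
pair. If $(X,D)$ is lc, then $(X,(1-\varepsilon)D)$ is klt for
$0<\varepsilon\leqslant1$.
\item[(b)] Let $(X,D)$ be lc (resp., klt), let $M$ be a general member of a
linear system, and let $0\leqslant t<1$. Then $(X,D+tM)$ is lc (resp., klt)
outside the base locus. This is Bertini's theorem on a log resolution, so the
generality condition depends only on the support of~$D$.
\item[(c)] If $(X,D)$ is not klt at a point $p$, then $\mult_pD\geqslant1$, see
\cite[Proposition~9.5.13]{La04}.
\end{itemize}

The multiplier ideal $\mathcal{J}(\Delta)$ of an effective $\QQ$-divisor
$\Delta$ vanishes exactly at the points where $(X,\Delta)$ is not klt.

\begin{theorem}[{Nadel vanishing, \cite[Theorem~9.4.8]{La04}}]
\label{thm-nadel}
Let $\Delta$ be an effective $\QQ$-divisor and $L$ a Cartier divisor on $X$. If
$L-K_X-\Delta$ is nef and big, then
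$H^i(X,\OOO_X(L)\otimes\mathcal{J}(\Delta))=0$ for $i>0$.
\end{theorem}

\subsection{Dual complex and $G$-coregularity}
The \emph{dual complex} $\mathcal{D}(X,D)$ of an lc pair has one $k$-simplex for
each stratum of $D_Y^{=1}$ of codimension $k+1$ in $Y$. Its dimension is
independent of the log resolution \cite{dFKX17}; the empty complex has
dimension~$-1$.

Let $X$ be Fano. By a \emph{complement} we mean an effective $\QQ$-divisor
$D\sim_\QQ-K_X$ such that $(X,D)$ is lc. For a finite group $G\subset\Aut(X)$
one defines, following \cite{LPT25},
\[
\coregG(X)=n-1-\max_D\,\dim\mathcal{D}(X,D)\in\{0,\dots,n\},
\]
where $D$ runs over the $G$-invariant complements.

\begin{remark}
\label{rem-def}
One has $\coregG(X)<n$ if and only if $(X,D)$ is not klt for some $G$-invariant
complement $D$. If $\dim\mathcal{D}(X,D)=n-1$, then on any log resolution $n$
components of $D_Y^{=1}$ meet at a point. Blowing up this point gives an lc
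place, so $Z(D)\neq\varnothing$.
\end{remark}

\subsection{Automorphisms of projective spaces}
A \emph{triangle} is a set of three non-collinear points in $\PP^2$.

\begin{lemma}
\label{lem-maschke}
Let a finite group $G$ act on $\PP^1$ or $\PP^2$.
\begin{itemize}
\item[(i)] A fixed point in $\PP^1$ belongs to an invariant pair of points.
\item[(ii)] For a fixed point $p\in\PP^2$ there is an invariant line not
containing $p$.
\item[(iii)] An invariant pair of points in $\PP^2$ is contained in an invariant
triangle.
\end{itemize}
\end{lemma}

\begin{proof}
The action on $\PP^r$ comes from a finite subgroup of $\mathrm{SL}_{r+1}(\KK)$.
By Maschke's theorem, every invariant linear subspace has an invariant
complementary subspace. Apply this to the fixed point in (i) and (ii), and to
the line through the two points in (iii).
\end{proof}

\section{Zero-dimensional lc centers}
\label{sec-centers}

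\begin{lemma}
\label{lem-key}
Let $D$ be a complement on a smooth Fano variety $X$. Let $\pi\colon X\to\PP^r$,
$r\geqslant1$, be the morphism given by a complete base-point-free linear system
$|L|$. Then the set $\Sigma=\pi(Z(D))$ is linearly independent. In particular,
$|\Sigma|\leqslant r+1$.
\end{lemma}

\begin{proof}
We may assume that $m=|\Sigma|>0$. The hypersurfaces of degree $m$ containing
$\Sigma$ have no other common points. Let $M\sim mL$ be the pullback of a
general one. For a small rational $\varepsilon>0$ put
\[
\Delta=(1-\varepsilon)D+\tfrac{1}{2m}M.
\]
By facts (a) and (b), the pair $(X,\Delta)$ is klt outside $\pi^{-1}(\Sigma)$.
For each $z\in\Sigma$ choose an lc place $E$ of $(X,D)$ with center in
$\pi^{-1}(z)$. Then $\ord_EM\geqslant1$, so for small $\varepsilon$ the
coefficient of $E$ in the log pullback of $\Delta$ is
\[
1-\varepsilon\ord_ED+\tfrac{1}{2m}\ord_EM>1.
\]
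Hence the subscheme $N$ defined by $\mathcal{J}(\Delta)$ is a disjoint union of
non-empty subschemes $N_z$, $z\in\Sigma$, with $N_z$ supported in $\pi^{-1}(z)$.

The divisor $L-K_X-\Delta\sim_\QQ\frac12L-\varepsilon K_X$ is ample. By
Theorem~\ref{thm-nadel}, the restriction map
\[
H^0(\PP^r,\OOO(1))=H^0(X,L)\longrightarrow
\bigoplus_{z\in\Sigma}H^0(N_z,L|_{N_z})
\]
is surjective. Fix $z\in\Sigma$. A linear form not vanishing at $z$ gives a
nowhere vanishing section of $L|_{N_z}$. Extend this section by zero to $N$ and
lift it to $X$. The result is a linear form that vanishes on
$\Sigma\setminus\{z\}$ but not at $z$. So $\Sigma$ is linearly independent.
\end{proof}

\section{Del Pezzo surfaces of degree at least $6$}
\label{sec-dP}

Let $S$ be a smooth del Pezzo surface of degree at least $6$, and let
$G\subset\Aut(S)$ be a finite group. The surface $S$ is $\PP^1\times\PP^1$ or
the blow-up of $\PP^2$ at a subset of a triangle; in particular, it is toric. We
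apply Lemma~\ref{lem-key} to the identity map of $\PP^2$ and to the rulings of
$\FF_1$ and $\PP^1\times\PP^1$.

\subsection{Invariant tori}

\begin{proposition}
\label{prop-torus}
One has $\coregG(S)=0$ if and only if $G$ normalizes a torus
$T\cong(\KK^*)^2$ in $\Aut(S)$.
\end{proposition}

\begin{proof}
Suppose that $G$ normalizes $T$. Since $T$ acts faithfully, it makes $S$ a toric
surface. The group $G$ permutes the $T$-orbits, so it preserves the toric
boundary. This boundary is an anti-canonical cycle of curves with simple normal
crossings, whence $\coregG(S)=0$.

Conversely, let $D$ be a $G$-invariant complement with
$\dim\mathcal{D}(S,D)=1$. The set $Z=Z(D)$ is $G$-invariant, and it is non-empty
by Remark~\ref{rem-def}. In the first three cases below, $S$ is a
$G$-equivariant blow-up of $\PP^2$ in at most two points, and it suffices to
find a $G$-invariant triangle containing these points. Indeed, the torus that
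fixes the triangle pointwise then lifts to $S$ and is normalized by~$G$.

\smallskip
\emph{The surface $\FF_1$.}
Contract the unique $(-1)$-curve to a $G$-fixed point $p\in\PP^2$. The pencil of
lines through $p$ gives the ruling $\pi\colon\FF_1\to\PP^1$. By
Lemma~\ref{lem-key}, the invariant set $\pi(Z)$ has one or two points. By
Lemma~\ref{lem-maschke}(i) and (ii), there are an invariant pair of lines
through $p$ and an invariant line not containing $p$. The pairwise intersections
of these three lines form the required triangle.

\smallskip
\emph{The plane.}
By Lemma~\ref{lem-key}, the set $Z$ is a triangle, a pair of points, or one
point $p$. In the first two cases we are done, using
Lemma~\ref{lem-maschke}(iii). In the third, let $\sigma\colon\FF_1\to\PP^2$ be
the blow-up of $p$, with exceptional curve $E$. By fact (c), the log pullback
$\sigma^*D-E$ is effective. So it is a $G$-invariant complement on $\FF_1$ with
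one-dimensional dual complex, and the previous case gives an invariant triangle.

\smallskip
\emph{Degree $7$.}
The $(-1)$-curves form a chain of length three. Contracting its two ends gives a
$G$-equivariant morphism to $\PP^2$, and Lemma~\ref{lem-maschke}(iii) applies to
their images.

\smallskip
\emph{Degree $6$.}
The kernel of the action of $\Aut(S)$ on the set of $(-1)$-curves consists of
the lifts of the automorphisms of $\PP^2$ that fix the three blown-up points. It
is a two-dimensional torus, and it is normal in $\Aut(S)$.

\smallskip
\emph{The quadric.}
Let $\pi_1,\pi_2$ be the rulings of $\PP^1\times\PP^1$, and let $G_0\subset G$
be the subgroup of index at most $2$ that preserves each of them. By
Lemma~\ref{lem-key}, the $G_0$-invariant set $\pi_i(Z)$ has one or two points.
By Lemma~\ref{lem-maschke}(i), there is a $G_0$-invariant union $B_i$ of two
fibers of $\pi_i$. If there is an element $g\in G\setminus G_0$, replace $B_2$
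with $g(B_1)$. Now $B_1+B_2$ is $G$-invariant. So $G$ normalizes the group of
automorphisms preserving each of its four components, and this group is
$(\KK^*)^2$.
\end{proof}

\subsection{Invariant curves}

\begin{proposition}
\label{prop-curve}
One has $\coregG(S)\leqslant1$ if and only if $S$ contains a $G$-invariant curve
$C$ with $-K_S-C$ effective.
\end{proposition}

\begin{proof}
Suppose that $C$ exists, and take $R\in|-K_S-C|$. The divisor
\[
B=C+\frac1{|G|}\sum_{g\in G}g(R)\sim_\QQ-K_S
\]
is $G$-invariant. Let $\lambda$ be the largest number such that $(S,\lambda B)$
is lc. It is rational, and $0<\lambda\leqslant1$ because $B\geqslant C$. Let $H$
be a general member of the base-point-free system $|-K_S|$. By facts (b) and
(a), the divisor $\lambda B+(1-\lambda)H$ and its average $D$ over $G$ are
complements. Since $D\geqslant\lambda B$, the pair $(S,D)$ is not klt. Thus
$\coregG(S)\leqslant1$.

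Conversely, let $D$ be a $G$-invariant complement such that $(S,D)$ is not klt.
If $S$ contains $(-1)$-curves, let $C$ be their union; it is $G$-invariant and
is a part of the toric boundary. So assume that $S$ is $\PP^2$ or
$\PP^1\times\PP^1$. If $D^{=1}\neq0$, put $C=D^{=1}$. Then
$-K_S-C\sim_\QQ D-C\geqslant0$ has non-negative degree or bidegree, so it is
effective.

Otherwise all lc centers are points, and $Z=Z(D)$ is non-empty. Apply
Lemma~\ref{lem-key}. On $\PP^1\times\PP^1$, let $C$ be the union of the fibers
of both rulings that meet $Z$; there are at most two in each ruling. On $\PP^2$,
if $Z$ has two or three points, let $C$ be the union of the one or three lines
joining them. If $Z$ is one point, let $C$ be the line given by
Lemma~\ref{lem-maschke}(ii).
\end{proof}

\subsection{The main result}

\begin{theorem}
\label{thm-main}
For $S$ and $G$ as above,
\begin{enumerate}
\item $\coregG(S)=0$ if and only if $G$ normalizes a torus
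$(\KK^*)^2\subset\Aut(S)$;
\item if $\coregG(S)>0$, then $\coregG(S)=1$ if and only if $S$ contains a
$G$-invariant curve $C$ with $-K_S-C$ effective;
\item in all remaining cases $\coregG(S)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) is Proposition~\ref{prop-torus}. As $\coregG(S)\in\{0,1,2\}$,
assertions (2) and (3) follow from Proposition~\ref{prop-curve}.
\end{proof}

\section{Projective spaces}
\label{sec-Pn}

When $Z(D)$ was a single point of $\PP^2$, we projected from that point. In
higher dimensions the log pullback of $D$ to the corresponding blow-up need not
be effective, so we need a version of Lemma~\ref{lem-key} for linear
projections.

Fix a complement $D$ on $\PP^n$, and put $V=H^0(\PP^n,\OOO(1))$. Call a subspace
$W\subset V$ \emph{admissible} if
\[
W=\{s\in V\mid \ord_{E_i}s\geqslant c_i\ \text{for}\ i=1,\dots,k\}
\]
for some lc places $E_i$ and integers $c_i$, where $k\geqslant0$. For $W\neq0$
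let $\pi_W\colon\PP^n\dashrightarrow\PP_W$ be the projection given by $W$, so
that $W=H^0(\PP_W,\OOO(1))$. Each lc place has an image in $\PP_W$, computed on
a model where $\pi_W$ is a morphism. There are finitely many such images, by
Section~\ref{subsec-pairs}. Let $\Sigma_W$ be the set of those that are points.

\begin{lemma}
\label{lem-projection}
If $W\neq0$ is admissible, then $\Sigma_W$ is linearly independent.
\end{lemma}

\begin{proof}
We may assume that $\dim W\geqslant2$. Choose a hypersurface $M\subset\PP_W$, of
degree $m$, that contains $\Sigma_W$ and no positive-dimensional image of an lc
place. Choose a log resolution $f\colon Y\to\PP^n$ such that $h=\pi_W\circ f$ is
a morphism, the $E_i$ are divisors on $Y$, each point of $\Sigma_W$ is the image
of a component of $D_Y^{=1}$, and $\mathrm{Exc}(f)+f^*D+h^*M$ has simple normal
crossing support. Put $H=h^*\OOO(1)$ and
\[
\Delta=D_Y-\varepsilon f^*D+\delta h^*M,\qquad
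\varepsilon,\delta\in\QQ,\quad 0<\varepsilon\ll\delta\ll1.
\]
Every component of $D_Y^{=1}$ occurs in $f^*D$. So its coefficient in $\Delta$
lies in $(1,2)$ if $h$ maps it to a point, and in $(0,1)$ otherwise. All other
coefficients of $\Delta$ are less than $1$, and only $f$-exceptional divisors
can have negative ones. Thus $\lfloor\Delta\rfloor=N-A$, where $N$ is reduced
with $h(N)=\Sigma_W$, and $A$ is effective, $f$-exceptional, and has no lc place
among its components.

We claim that $H^0(Y,H+A)=a\cdot h^*W$, where $a$ is the section defining $A$.
Write $f^*\OOO(1)\sim H+F$, where $F$ is the fixed part of $f^*W$. Let
$\Gamma\in|H+A|$. As $A$ is effective and exceptional,
$\Gamma+F=f^*\operatorname{div}(s)+A$ for some $s\in V$. Since $E_i$ is not a
component of $A$, we get $\ord_{E_i}s\geqslant\ord_{E_i}F\geqslant c_i$. Hence
$s\in W$ and $\Gamma=h^*\{s=0\}+A$, as claimed.

The divisor $H-K_Y-\Delta\sim_\QQ(1-\delta m)H+\varepsilon f^*D$ is nef and big,
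and the pair $(Y,\Delta-\lfloor\Delta\rfloor)$ is klt. Theorem~\ref{thm-nadel}
gives $H^1(Y,H+A-N)=0$. So $a\cdot h^*W$ surjects onto $H^0(N,(H+A)|_N)$. Given
$z\in\Sigma_W$, choose $t\in W$ with $t(z)\neq0$. Lift the section that equals
$a\cdot h^*t$ on the components of $N$ over $z$ and zero on the others. The lift
is $a\cdot h^*s$ with $s\in W$. Since $a$ is not identically zero on any
component of $N$, the form $s$ vanishes on $\Sigma_W\setminus\{z\}$ but not
at~$z$.
\end{proof}

\begin{theorem}
\label{thm-Pn}
A finite group $G\subset\Aut(\PP^n)$ satisfies $\coregG(\PP^n)=0$ if and only if
it normalizes a torus $(\KK^*)^n\subset\Aut(\PP^n)$.
\end{theorem}

\begin{proof}
Let $\overline G\subset\mathrm{SL}_{n+1}(\KK)$ be the preimage of $G$. Call a
representation of $\overline G$ \emph{monomial} if it is a direct sum of lines
permuted by $\overline G$. The group $G$ normalizes a maximal torus if and only
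if $V$ is monomial. In that case the corresponding $n+1$ hyperplanes form an
invariant complement, and $\coregG(\PP^n)=0$.

Conversely, let $D$ be a $G$-invariant complement with
$\dim\mathcal{D}(\PP^n,D)=n-1$. We show by induction on the dimension that every
$\overline G$-invariant admissible subspace $W$ is monomial; the case $W=V$ is
the theorem. Let $W\neq0$. The set $\Sigma_W$ is invariant. It is non-empty by
Remark~\ref{rem-def}, applied to a log resolution that also resolves $\pi_W$. So
the forms vanishing on $\Sigma_W$ make up an invariant subspace
$W'\subsetneq W$. If $E$ is an lc place with image $z\in\Sigma_W$, then $s\in W$
vanishes at $z$ if and only if $\ord_Es\geqslant1+\min_{t\in W}\ord_Et$. Hence
$W'$ is admissible, and it is monomial by induction. By
Lemma~\ref{lem-projection}, evaluation identifies $W/W'$ with the direct sum of
the fibers of $\OOO(1)$ over $\Sigma_W$, which is monomial. Finally,
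$W\cong W'\oplus W/W'$ by Maschke's theorem.
\end{proof}

\section{Examples and questions}
\label{sec-questions}

The curve in Theorem~\ref{thm-main}(2) cannot always be chosen irreducible.

\begin{example}
\label{ex-reducible}
Let $G=\mathfrak{S}_3\times\mathfrak{A}_5$ act on $S=\PP^1\times\PP^1$
factorwise, and let $C$ be an invariant curve with $-K_S-C$ effective. The
orbits of $\mathfrak{A}_5$ on $\PP^1$ have at least $12$ points, so $C$ consists
of at most two fibers $\{x\}\times\PP^1$. Thus the only such curve is the pair
of fibers over the two-point orbit of $\mathfrak{S}_3$. In particular, no toric
boundary is invariant, and $\coregG(S)=1$.
\end{example}

It is suggested in \cite[\S6]{LPT25} to replace $\PP^n$ with an arbitrary toric
variety. Our argument does not settle this, even in the following case.

\begin{question}
Let $X$ be a smooth toric Fano variety, and let $G\subset\Aut(X)$ be a finite
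group with $\coregG(X)=0$. Does $G$ normalize a maximal torus of $\Aut(X)$?
\end{question}

\end{document}
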